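\documentclass[oneside,english]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Reductions of Schubert problems by common kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the reduction theorem of Bercovici, Li, and Timotin
for Schubert intersection problems. The smaller ambient space is the common
kernel of the maps into one fixed triple of flags, and a convexity argument
expresses this kernel by sums and intersections. The only substantial results
assumed are the Littlewood-Richardson rule and Kleiman's transversality theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\le r\le n$, and let $\mathcal{E}=(\mathbb{E}_{j})_{j=0}^{n}$ be a flag in
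$\mathbb{C}^{n}$, that is, a chain of subspaces with $\dim\mathbb{E}_{j}=j$. A
subset $I=\{i_{1}<\cdots<i_{r}\}$ of $\{1,\dots,n\}$ determines the Schubert
variety $\mathfrak{S}(\mathcal{E},I)$, whose points are the $r$-dimensional
spaces $M\subset\mathbb{C}^{n}$ with $\dim(M\cap\mathbb{E}_{i_{\ell}})\ge\ell$
for all $\ell$. When three such sets satisfy
\begin{equation}
\sum_{\ell=1}^{r}(i_{\ell}+j_{\ell}+k_{\ell}-3\ell)=2r(n-r)\label{eq:dim}
\end{equation}
and the flags are generic, the intersection
\[
S=\mathfrak{S}(\mathcal{E},I)\cap\mathfrak{S}(\mathcal{F},J)\cap\mathfrak{S}(\mathcal{G},K)
\]
is finite, and its cardinality is the Littlewood-Richardson coefficient $c_{IJK}$.

The search for points of $S$ can sometimes be moved to a smaller space. An early
instance is due to Thompson and Therianos \cite{TT}: if $x+y+z=r$ and
$i_{x}+j_{y}+k_{z}<n$, one can work inside
$\mathbb{E}_{i_{x}}+\mathbb{F}_{j_{y}}+\mathbb{G}_{k_{z}}$. Collins and Dykema
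\cite{CD} showed that this step preserves the coefficient. Bercovici, Li, and
Timotin \cite[Corollary 4.3 and Theorem 6.2]{BLT} found one such reduction for
every \emph{rigid tree measure} $m'$. This object supplies nonnegative integers
$\alpha'_{\ell},\beta'_{\ell},\gamma'_{\ell},\omega'$, and the reduction applies
when $c_{IJK}>0$ and
\begin{equation}
\sum_{\ell=1}^{r}(\alpha'_{\ell}i_{\ell}+\beta'_{\ell}j_{\ell}+\gamma'_{\ell}k_{\ell})-\omega'n=-p<0.\label{eq:test}
\end{equation}
For generic flags it produces
\begin{enumerate}
\item a space $\mathbb{X}\subset\mathbb{C}^{n}$ of dimension $n-p\omega'$,
obtained from the spaces
$\mathbb{E}_{i_{\ell}},\mathbb{F}_{j_{\ell}},\mathbb{G}_{k_{\ell}}$ by a sequence
of sums and intersections which depends only on $m'$, and
\item a Schubert problem in $\mathbb{X}$, with the same coefficient, all of whose
solutions belong to $S$.
\end{enumerate}

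Our aim is a simpler proof of this result, which is stated in full as Theorem
\ref{thm:main}. The only earlier proof we know is the one in \cite{BLT}. It uses
the structure theory of rigid measures from \cite{BCDLT}, breaks an immersed tree
along a puzzle, and mends it to obtain a second Schubert problem whose solution is
$\mathbb{X}$. That problem is then solved by appealing to the main construction of
\cite{BCDLT}.

We start instead from the remark that a sum of three spaces is the common kernel
of the linear functionals which vanish on them. In general, we replace functionals
by maps into a space $R$ of dimension $\omega'$, equipped with three generic
partial flags whose dimensions jump by
$\alpha'_{\ell},\beta'_{\ell},\gamma'_{\ell}$. For a map $\mathbb{C}^{n}\to R$ to
respect the flags, its entries must satisfy certain linear equations, and
(\ref{eq:test}) says that the unknowns outnumber the equations by $p$. The space
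$\mathbb{X}$ is the common kernel of the solutions. No puzzles, dual measures, or
fractured immersions are needed, and no result of \cite{BLT} or \cite{BCDLT} is
assumed.

Several ingredients come from earlier work, although we include their proofs.
Lemma \ref{lem:tree} is \cite[Theorem 5.1]{BLT}, obtained here from a telescoping
sum, and we deduce the equality of coefficients from it as in
\cite[Corollary 4.3]{BLT}. Lemma \ref{lem:schubert} is the usual tangent space
criterion; see Belkale \cite[Section 2]{Bel}. The form $\chi$ below is the Euler
form of the triple flag quiver, and the proof of Theorem \ref{thm:R} is an
elementary case of arguments about generic and stable representations found in
Schofield \cite{Sch} and in Derksen and Weyman \cite{DW}. Lemma \ref{lem:lattice}
is a version of a theorem of Valdimarsson \cite{Val} on Brascamp-Lieb
inequalities, and its proof adapts his use of extreme points and the induction on
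critical subspaces of \cite{BCCT}. The system $U$ in Section \ref{sec:lattice} is
a free realization in the sense of the model theory of modules \cite{Pre}. The
study of lattice polynomials through such representations goes back to Gelfand and
Ponomarev \cite{GP}.

Section \ref{sec:LR} recalls the Littlewood-Richardson rule, and Section
\ref{sec:trees} contains all that we need about trees. The space $R$ is studied in
Section \ref{sec:systems}. In Section \ref{sec:lattice} we express the common
kernel by sums and intersections. Section \ref{sec:main} completes the proof and
works out the two smallest cases.

\section{The Littlewood-Richardson Rule}\label{sec:LR}

We keep the notation of \cite{BLT}. Identify the plane with $\mathbb{C}$, and put
$\zeta=e^{\pi i/3}$, $u=\zeta^{4}$, $v=1$, $w=\zeta^{2}$. A \emph{small edge} is a
unit segment with endpoints in the lattice $\mathbb{Z}u+\mathbb{Z}v$. The points
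\[
A_{\ell}=\ell u,\quad B_{\ell}=ru+\ell v,\quad C_{\ell}=ru+rv+\ell w,\qquad0\le\ell\le r,
\]
run counterclockwise around a triangle $\triangle_{r}$. The half-lines leaving
$A_{\ell},B_{\ell},C_{\ell}$ in the directions $w,u,v$, respectively, are the
\emph{exit rays}. A \emph{measure} $m\in\mathcal{M}_{r}$ assigns a density
$m(e)\ge0$ to every small edge, vanishes off $\triangle_{r}$ and the exit rays,
and is \emph{balanced}: at each lattice point the six outgoing unit vectors,
weighted by the densities of their edges, add up to zero. We allow $m=0$, and we
call $m$ an \emph{integer measure} if all its densities are integers.

The constant densities $\alpha_{\ell},\beta_{\ell},\gamma_{\ell}$ of $m$ on the
rays from $A_{\ell},B_{\ell},C_{\ell}$ are its \emph{exit densities}. The sums
$\sum\alpha_{\ell}$, $\sum\beta_{\ell}$, $\sum\gamma_{\ell}$ have a common value
$\omega(m)$, the \emph{weight} of $m$. An integer measure determines
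$n=r+\omega(m)$ and sets $I_{m},J_{m},K_{m}$ with elements
\[
i_{\ell}=\ell+\sum_{s<\ell}\alpha_{s},\quad j_{\ell}=\ell+\sum_{s<\ell}\beta_{s},\quad k_{\ell}=\ell+\sum_{s<\ell}\gamma_{s},\qquad1\le\ell\le r.
\]
The Littlewood-Richardson rule, in the form given by \cite{KTW} and
\cite[Appendix]{Buch}, states that these sets satisfy (\ref{eq:dim}), and that for
any $I,J,K$ satisfying (\ref{eq:dim}) there are exactly $c_{IJK}$ integer measures
of weight $n-r$ which yield $I,J,K$. One writes $c_{m}=c_{I_{m}J_{m}K_{m}}$, and
$m$ is \emph{rigid} if $c_{m}=1$.

Let $m'$ be an integer measure with weight $\omega'$ and exit densities
$\alpha'_{\ell},\beta'_{\ell},\gamma'_{\ell}$. For $m\in\mathcal{M}_{r}$ set
\begin{equation}
\Sigma_{m'}(m)=\sum_{s<\ell}(\alpha_{s}\alpha'_{\ell}+\beta_{s}\beta'_{\ell}+\gamma_{s}\gamma'_{\ell})-\omega(m)\omega'.\label{eq:sigma}
\end{equation}
This is a linear function of the exit densities of $m$. Condition (\ref{eq:dim})
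for $m'$ reads $\sum\ell(\alpha'_{\ell}+\beta'_{\ell}+\gamma'_{\ell})=r\omega'$,
so for an integer measure $m$ the number $\Sigma_{m'}(m)$ is the left side of
(\ref{eq:test}).

\section{Trees and a Telescoping Sum}\label{sec:trees}

Let $T$ be a tree whose vertices have order 2 or 3, with a finite, nonzero number
of order 3. Thus $T$ consists of a finite tree and finitely many infinite paths,
its \emph{ends}. An \emph{immersion} $\varphi$ maps each edge of $T$ onto a small
edge, so that the edges at a vertex form angles of $180^{\circ}$ or $120^{\circ}$,
according as the order is 2 or 3. A measure $m'\in\mathcal{M}_{r}$ is a \emph{tree
measure} if, for some $T$ and $\varphi$, the density of every small edge is the
number of its preimages. All tree measures in the sense of \cite{BLT} are of this
kind.

Fix $m',T,\varphi$ and an edge $e_{0}$ of $T$, and travel through $T$ away from
the midpoint of $e_{0}$. Suppose that we reach a vertex $x$ while the image moves
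in the direction $d$. Denote by $\varepsilon(x)$ the small edge which leaves
$\varphi(x)$ in the direction $\zeta^{-1}d$ if $x$ has order 2, and in the
direction $d$ if $x$ has order 3.

\begin{lem}\label{lem:tree}
For every $\nu\in\mathcal{M}_{r}$,
\[
\Sigma_{m'}(\nu)+\nu(\varphi(e_{0}))=\sum_{x}\nu(\varepsilon(x)).
\]
\end{lem}

\begin{proof}
Since $\nu$ is balanced, there is a complex function $g$ on the small triangles of
the lattice which increases by $\nu(e)\zeta^{2}d$ whenever we cross an oriented
small edge $e$ of direction $d$ from its right to its left. Normalize $g$ to
vanish in the sector between the rays from $C_{r}$ and $A_{0}$. Let
$[a,b]=\operatorname{Im}(\bar{a}b)/\operatorname{Im}\zeta$, so that $[d,d]=0$ and
$[d,\zeta d]=[d,\zeta^{2}d]=1$ when $|d|=1$. Put
\[
h(e)=[d,\,g(\text{the triangle on the right of }e)].
\]
The values of $h$ on the two orientations of $e$ add up to $-\nu(e)$.

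Consider a vertex $x$, reached in the direction $d$. Let $\nu_{k}$ be the density
of the edge leaving $\varphi(x)$ in the direction $\zeta^{k}d$, and let $g_{k}$ be
the value of $g$ on its right. Then
\[
g_{5}=g_{4}+\nu_{4}d,\qquad g_{0}=g_{5}+\nu_{5}\zeta d,\qquad g_{1}=g_{0}+\nu_{0}\zeta^{2}d.
\]
On the incoming edge, $h$ equals $[d,g_{4}]=[d,g_{5}]$. If $x$ has order 2, the
outgoing value is $[d,g_{0}]=[d,g_{5}]+\nu_{5}$. If $x$ has order 3, the outgoing
values add up to
\[
[\zeta^{5}d,g_{5}]+[\zeta d,g_{1}]=[d,g_{5}]+\nu_{0},
\]
because $\zeta^{5}+\zeta=1$. In both cases the gain at $x$ is
$\nu(\varepsilon(x))$, and this is zero far out on the ends. Adding over $x$, we
find that $\sum_{x}\nu(\varepsilon(x))$ equals $\nu(\varphi(e_{0}))$ plus the sum
of the final values of $h$ on the ends.

Let $\alpha_{s},\beta_{s},\gamma_{s}$ be the exit densities of $\nu$. On the right
of the rays from $A_{\ell},B_{\ell},C_{\ell}$, the function $g$ equals
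\[
u\sum_{s<\ell}\alpha_{s},\qquad\omega(\nu)u+v\sum_{s<\ell}\beta_{s},\qquad\omega(\nu)(u+v)+w\sum_{s<\ell}\gamma_{s}.
\]
On these rays $h$ therefore equals $\sum_{s<\ell}\alpha_{s}$,
$\sum_{s<\ell}\beta_{s}$, and $\sum_{s<\ell}\gamma_{s}-\omega(\nu)$. The rays
carry $\alpha'_{\ell},\beta'_{\ell},\gamma'_{\ell}$ ends, so the ends contribute
$\Sigma_{m'}(\nu)$ by (\ref{eq:sigma}).
\end{proof}

\begin{lem}\label{lem:self}
Every tree measure satisfies $\Sigma_{m'}(m')\ge-1$.
\end{lem}

\begin{proof}
For $\nu=m'$, the sum in Lemma \ref{lem:tree} counts the pairs $(x,f)$ where $f$
is an edge of $T$ with $\varphi(f)=\varepsilon(x)$. It suffices to assign distinct
pairs to the edges $e_{1}\ne e_{0}$ with $\varphi(e_{1})=\varphi(e_{0})$.

Consider two paths with the same image, running from the midpoints of $e_{0}$ and
$e_{1}$ to vertices $x$ and $x'$. If $x$ and $x'$ had equal orders for all such
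paths, every continuation of one path would be matched by the other, and
$x\mapsto x'$ would define an automorphism $\tau$ of $T$ with
$\varphi\circ\tau=\varphi$ and $\tau(e_{0})=e_{1}$. But $\tau$ fixes the center of
the finite subtree spanned by the vertices of order 3, and $\varphi$ is locally
injective, so $\tau$ would be the identity. We can thus choose the paths so that
the orders differ. Then some edge $f$ at $x'$ is mapped onto $\varepsilon(x)$. The
pair $(x,f)$ determines $x'$ and the common image of the paths, and hence, by
local injectivity, it determines $e_{1}$.
\end{proof}

\begin{cor}\label{cor:subtract}
Let $m$ be an integer measure and $m'$ a tree measure such that
$\Sigma_{m'}(m)=-p<0$. Then
\begin{enumerate}
\item $\Sigma_{m'}(m')=-1$,
\item $pm'\le m$ and $c_{m-pm'}=c_{m}$, and
\item no sum $\mu_{1}+\mu_{2}$ of two integer measures of positive weight has the
same exit densities as $m'$.
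\end{enumerate}
\end{cor}

\begin{proof}
Given $\nu\in\mathcal{M}_{r}$, take $s\ge0$ maximal with $sm'\le\nu$. The measure
$\nu-sm'$ vanishes on some edge $\varphi(e_{0})$, so $\Sigma_{m'}(\nu-sm')\ge0$ by
Lemma \ref{lem:tree}. With Lemma \ref{lem:self}, this gives
\[
\Sigma_{m'}(\nu)\ge s\Sigma_{m'}(m')\ge-s.
\]
Taking $\nu=m$ shows that the integer $\Sigma_{m'}(m')$ is negative, whence (1).
Every $\nu$ with the exit densities of $m$ has $s\ge p$, so subtraction of $pm'$
is a bijection between the measures counted by $c_{m}$ and by $c_{m-pm'}$. This
proves (2). For a sum as in (3), the integers $\Sigma_{m'}(\mu_{j})$ would add up
to $-1$. One of them would be at most $-1$, and the corresponding $\mu_{j}$ would
satisfy $\mu_{j}\ge m'$, although $\omega(\mu_{j})<\omega'$.
\end{proof}

\section{Systems of Subspaces}\label{sec:systems}

A \emph{system} is a finite dimensional complex vector space $V$ with three chains
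of subspaces
\[
0=V_{0}^{t}\subset V_{1}^{t}\subset\cdots\subset V_{r}^{t}\subset V,\qquad t=1,2,3,
\]
in which repetitions are allowed. Its \emph{type} is the list of the dimensions of
all these spaces. The systems of a given type on a given space form a product of
three flag manifolds, and \emph{generic} refers to a nonempty Zariski open subset
of this irreducible variety. A subspace $Y\subset V$ is a system with
$Y_{\ell}^{t}=Y\cap V_{\ell}^{t}$, and $V/Y$ is a system with the images of the
$V_{\ell}^{t}$. The types of $Y$ and $V/Y$ add up to that of $V$. When
$Z\subset Y\subset V$, the modular law shows that $Y/Z$ inherits the same chains
from $Y$ as from $V/Z$.

Let $L(V,W)$ be the space of all linear maps between two systems, and let
$L_{t}(V,W)$ consist of those which send $V_{\ell}^{t}$ into $W_{\ell}^{t}$ for
every $\ell$. The space $\Hom(V,W)$ of \emph{morphisms} is the kernel of
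\begin{equation}
L(V,W)\longrightarrow\bigoplus_{t=1}^{3}L(V,W)/L_{t}(V,W).\label{eq:map}
\end{equation}
Its dimension $\hom(V,W)$ is at least the difference of the dimensions of the two
sides, namely
\[
\chi(V,W)=\dim V\dim W-\sum_{t=1}^{3}\sum_{\ell=1}^{r}\dim(V_{\ell}^{t}/V_{\ell-1}^{t})\dim(W/W_{\ell}^{t}).
\]
This number is bilinear in the types. We call the pair $(V,W)$ \emph{transverse}
if $\hom(V,W)=\chi(V,W)$, that is, if (\ref{eq:map}) is onto. This is a Zariski
open condition.

\begin{lem}\label{lem:inherit}
Suppose that $(V,W)$ is transverse, $\iota:V'\to V$ is an injective morphism, and
$\pi:W\to W'$ is a surjective morphism. Then $(V',W')$ is transverse.
\end{lem}

\begin{proof}
Any three maps in $L(V',W')$ can be written as $\pi f_{t}\iota$ with
$f_{t}\in L(V,W)$. Choose $f$ such that $f-f_{t}\in L_{t}(V,W)$ for all $t$. Then
$\pi f\iota-\pi f_{t}\iota\in L_{t}(V',W')$.
\end{proof}

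A system $M$ is \emph{complete} if $\dim M=r$ and $\dim M_{\ell}^{t}=\ell$. Given
an integer measure $\nu$ with exit densities $\alpha_{s},\beta_{s},\gamma_{s}$, we
say that a system $Q$ has \emph{type} $\nu$ if $\dim Q=\omega(\nu)$ and
\[
\dim Q_{\ell}^{1}=\sum_{s<\ell}\alpha_{s},\qquad\dim Q_{\ell}^{2}=\sum_{s<\ell}\beta_{s},\qquad\dim Q_{\ell}^{3}=\sum_{s<\ell}\gamma_{s}.
\]
The next lemma rests on Kleiman's theorem \cite{Kle}: smooth locally closed
subvarieties of a complex Grassmannian, once translated by generic elements of the
general linear group, are transversal at every common point. In particular, they
have no common point if their codimensions add up to more than the dimension of
the Grassmannian.

\begin{lem}\label{lem:schubert}
\begin{enumerate}
\item If $V$ is a generic system of any given type, then $(Y,V/Y)$ is transverse
for all $Y\subset V$. In particular, $\chi(Y,V/Y)\ge0$.
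\item If $\nu$ is an integer measure, then $\hom(M,Q)=\chi(M,Q)=0$ for a generic
pair with $M$ complete and $Q$ of type $\nu$.
\item If $M$ is complete and $\hom(M,Q)=\chi(M,Q)=0$, then $Q$ has type $\nu$ for
some integer measure $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega_{t}$ be the orbit of $Y$, in its Grassmannian, under the stabilizer of
the $t$th chain of $V$. Its tangent space at $Y$ is the image of $L_{t}(V,V)$ in
$L(Y,V/Y)$. A basis adapted to both $Y$ and this chain shows that the image is
$L_{t}(Y,V/Y)$. Hence $(Y,V/Y)$ is transverse exactly when
$\Omega_{1},\Omega_{2},\Omega_{3}$ are transversal at $Y$. Each stabilizer has
finitely many orbits, so Kleiman's theorem gives (1).

Observe next that $\chi(M,Q)=0$ is condition (\ref{eq:dim}) for the sets $I,J,K$
with elements $\ell+\dim Q_{\ell}^{t}$, where $n=r+\dim Q$. For (2), take generic
flags, form the system
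$V=(\mathbb{C}^{n};\mathbb{E}_{i_{\ell}},\mathbb{F}_{j_{\ell}},\mathbb{G}_{k_{\ell}})$,
and use $c_{\nu}>0$ to pick $M\in S$. By Kleiman's theorem $M$ lies in the open
cell of each Schubert variety, so $M$ is complete and $V/M$ has type $\nu$. This
pair is transverse by (1), and therefore so is the generic pair. For (3), take
$V=M\oplus Q$ and $Y=M$. The three orbits are transversal at $M$, so they continue
to meet when the chains are moved slightly. Thus $S\ne\varnothing$ for a nonempty
set of flags which is open in the usual topology. It follows that $c_{IJK}>0$, and
the Littlewood-Richardson rule provides $\nu$.
\end{proof}

From now on, $m'$ is a tree measure such that $\Sigma_{m'}(m)<0$ for some integer
measure $m$. Using Lemma \ref{lem:schubert}(2), fix a system $R$ of type $m'$ such
that $\hom(M,R)=\chi(M,R)=0$ for generic complete $M$. This choice does not
involve $m$. Summation by parts gives
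\begin{equation}
\chi(V,R)=\omega'\dim V-\sum_{\ell=1}^{r}(\alpha'_{\ell}\dim V_{\ell}^{1}+\beta'_{\ell}\dim V_{\ell}^{2}+\gamma'_{\ell}\dim V_{\ell}^{3})\label{eq:chi}
\end{equation}
for every system $V$. In particular, $\chi(Q,R)=-\Sigma_{m'}(\nu)$ if $Q$ has type
$\nu$.

\begin{thm}\label{thm:R}
We have $\hom(R,R)=\chi(R,R)=1$. If $\mu$ is an integer measure with
$\Sigma_{m'}(\mu)=0$, then $\hom(N,R)=0$ for generic $N$ of type $\mu$.
\end{thm}

\begin{proof}
Corollary \ref{cor:subtract}(1) says that $\chi(R,R)=1$. Choose a generic pair
$(M,N)$ with $M$ complete and $N$ of type $\mu$. Let $Q$ be either $R$ or $N$, and
let $f:Q\to R$ be a nonzero morphism. It induces a bijective morphism from the
quotient $W=Q/\ker f$ to the subspace $Y=f(Q)$ of $R$. Both inject into $R$, so
$\hom(M,W)=\hom(M,Y)=0$. By Lemma \ref{lem:inherit}, $(M,W)$ is transverse, so
$\chi(M,W)=0$ and
\[
\sum_{t,\ell}(\dim Y_{\ell}^{t}-\dim W_{\ell}^{t})=\chi(M,Y)-\chi(M,W)\le\hom(M,Y)=0.
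\]
No term on the left is negative. Hence $W$ and $Y$ have the same type, and
$\chi(M,Y)=0$. Then $\chi(M,R/Y)=0$ as well, and $(M,R/Y)$ is transverse by Lemma
\ref{lem:inherit}. According to Lemma \ref{lem:schubert}(3), both $Y$ and $R/Y$
have the types of integer measures. Since $Y\ne0$, Corollary \ref{cor:subtract}(3)
forces $Y=R$. We have shown that $f$ is onto and that $Q/\ker f$ has the type of
$R$.

An endomorphism of $R$ minus one of its eigenvalues is not onto, so it is zero.
Thus $\hom(R,R)=1$. A nonzero morphism $f:N\to R$ would give
\[
\chi(\ker f,N/\ker f)=\chi(N,R)-\chi(R,R)=-1,
\]
contrary to Lemma \ref{lem:schubert}(1).
\end{proof}

\section{Common Kernels and Lattice Polynomials}\label{sec:lattice}

For an arbitrary system $V$, put
\[
\kappa(V)=\bigcap_{f\in\Hom(V,R)}\ker f,\qquad\theta(V)=\chi(V,R).
\]
We show that $\kappa(V)$ solves a minimum problem, and then that minimum problems
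of this kind can be solved by sums and intersections.

\begin{lem}\label{lem:min}
The space $\kappa(V)$ minimizes $\theta$ among the subspaces of $V$, and it
contains every other minimizer.
\end{lem}

\begin{proof}
For any system $W$, the quotient $W/\kappa(W)$ has an injective morphism into some
direct sum $R^{k}$, and it has the same morphisms into $R$ as $W$ does. The pair
$(R^{k},R)$ is transverse by Theorem \ref{thm:R}, so Lemma \ref{lem:inherit}
yields $\theta(W/\kappa(W))=\hom(W,R)$. Therefore
\begin{equation}
\theta(\kappa(W))=\theta(W)-\hom(W,R)\le0.\label{eq:kappa}
\end{equation}
If $Z\subset V$ is a minimizer, the equality in (\ref{eq:kappa}) for $W=Z$ shows
that $\hom(Z,R)=0$, so $Z\subset\kappa(V)$. The inequality for $W=V/Z$ shows that
the preimage of $\kappa(V/Z)$ in $V$ is again a minimizer. For a minimizer $Z$ of
largest dimension we thus have $\kappa(V/Z)=0$, and so $\kappa(V)\subset Z$.
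\end{proof}

\begin{lem}\label{lem:lattice}
Let $H_{1},\dots,H_{k}$ be subspaces of a finite dimensional space $V$, and let
$\mathcal{L}$ consist of $0$, $V$, and all spaces obtained from the $H_{s}$ by
sums and intersections. For $a_{1},\dots,a_{k}\ge0$ and $b\in\mathbb{R}$, the
minimum of
\[
\rho(Y)=b\dim Y-\sum_{s=1}^{k}a_{s}\dim(Y\cap H_{s})
\]
over all subspaces $Y\subset V$ is attained in $\mathcal{L}$.
\end{lem}

\begin{proof}
We use induction on $\dim V$. Suppose first that the minimum of $\rho$ over
$\mathcal{L}$ is attained at some $Z\ne0,V$. Apply the inductive hypothesis to $Z$
with the subspaces $H_{s}\cap Z$, and to $V/Z$ with the subspaces $(H_{s}+Z)/Z$.
The function to be minimized is $\rho$ in the first case and
$Y/Z\mapsto\rho(Y)-\rho(Z)$ in the second. We obtain $\rho(Y\cap Z)\ge\rho(Z)$ and
$\rho(Y+Z)\ge\rho(Z)$ for every $Y\subset V$. Since $(Y+Z)\cap H_{s}$ contains
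$(Y\cap H_{s})+(Z\cap H_{s})$, it follows that
\[
\rho(Y)\ge\rho(Y\cap Z)+\rho(Y+Z)-\rho(Z)\ge\rho(Z),
\]
as required.

Now suppose that the lemma fails for $V$. After rescaling the coefficients, we
find a subspace $Y\ne0$ for which the inequalities
\[
a_{s}\ge0\quad(1\le s\le k),\qquad\rho(Z)\ge\rho(Y)+1\quad(Z\in\mathcal{L})
\]
have a solution $(a,b)\in\mathbb{R}^{k+1}$. Only finitely many of them are
distinct, so they define a polyhedron. The conditions $a_{s}\ge0$ and the one for
$Z=0$ show that it contains no line. Hence it has a vertex, where at least $k+1$
of the inequalities become equalities. By the first paragraph, equality cannot
hold for any $Z\ne0,V$. Thus at least $k-1$ of the $a_{s}$ vanish at this vertex,
say all but $a_{1}$. But then
\[
\rho(Y')=(b-a_{1})\dim(Y'\cap H_{1})+b\dim((Y'+H_{1})/H_{1})
\]
for all $Y'\subset V$. This is smallest at $Y'=0$ if $b\ge a_{1}$, at $Y'=H_{1}$
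if $0\le b\le a_{1}$, and at $Y'=V$ if $b\le0$. These three spaces belong to
$\mathcal{L}$, a contradiction.
\end{proof}

The \emph{attachment spaces} of a system $V$ are those $V_{\ell}^{t}$,
$1\le\ell\le r$, which have a nonzero coefficient in (\ref{eq:chi}). A
\emph{lattice polynomial} $P$ is a formal expression built from variables by sums
and intersections, and $P(V)$ denotes its value on the attachment spaces of $V$.
By induction on the length of $P$, we have $P(V\oplus W)=P(V)\oplus P(W)$, and
every morphism $V\to W$ maps $P(V)$ into $P(W)$.

\begin{thm}\label{thm:poly}
There is a lattice polynomial $P_{m'}$ such that $P_{m'}(V)=\kappa(V)$ for all
systems $V$.
\end{thm}

\begin{proof}
Consider first a single system $V$ with $\kappa(V)\ne0,V$. The function $\theta$
takes integer values, so Lemma \ref{lem:min} shows that $\kappa(V)$ is the only
minimizer of $\theta(Y)-\eta\dim Y$ when $0<\eta<1/\dim V$. By (\ref{eq:chi}) and
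Lemma \ref{lem:lattice}, $\kappa(V)=P(V)$ for some lattice polynomial $P$. To
remove the dependence on $V$, we apply this to a universal example.

Identify $R$ with $\mathbb{C}^{\omega'}$, and list linear equations
$\sum_{b}\xi_{ab}z_{b}=0$ which define the spaces $R_{\ell}^{t}$. If equation
number $a$ belongs to $R_{\ell}^{t}$, write $V_{(a)}=V_{\ell}^{t}$ for any system
$V$. A map $V\to R$ is the same as a functional on $V^{\omega'}$, and $\Hom(V,R)$
is the annihilator of the space of all vectors $(\sum_{a}\xi_{ab}y_{a})_{b}$ with
$y_{a}\in V_{(a)}$. By duality, $x\in\kappa(V)$ if and only if there are vectors
$y_{ac}\in V_{(a)}$ such that
\begin{equation}
\sum_{a}\xi_{ab}y_{ac}=\delta_{bc}x,\qquad1\le b,c\le\omega'.\label{eq:relations}
\end{equation}
Let $U$ be the vector space with generators $\mathbf{x},\mathbf{y}_{ac}$ and
relations (\ref{eq:relations}), and give it the smallest chains for which
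$\mathbf{y}_{ac}\in U_{(a)}$. Then $\mathbf{x}\in\kappa(U)$, and for every system
$V$ and every $x\in\kappa(V)$ some morphism $U\to V$ sends $\mathbf{x}$ to $x$. In
particular $\mathbf{x}\ne0$, because $\kappa(M)=M$ for a generic complete $M$.

The space $\kappa(U\oplus R)=\kappa(U)\oplus0$ is thus nonzero and proper. The
first paragraph provides $P$ with $P(U)=\kappa(U)$ and $P(R)=0$. Let $V$ be any
system. Each $x\in\kappa(V)$ is the image of $\mathbf{x}\in P(U)$ under a
morphism, so $\kappa(V)\subset P(V)$. Each morphism $V\to R$ maps $P(V)$ into
$P(R)=0$, so $P(V)\subset\kappa(V)$.
\end{proof}

\section{Reduction of the Intersection Problem}\label{sec:main}

We can now prove the theorem of Bercovici, Li, and Timotin. They assume that $m'$
is rigid. We omit this hypothesis, since it follows from the others: Corollary
\ref{cor:subtract}(1) lets us take $m=m'$, and then $c_{m'}=c_{0}=1$.

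\begin{thm}\label{thm:main}
Let $m\in\mathcal{M}_{r}$ be an integer measure and $m'\in\mathcal{M}_{r}$ a tree
measure with $\Sigma_{m'}(m)=-p<0$. Then $\mu=m-pm'$ belongs to $\mathcal{M}_{r}$
and $c_{\mu}=c_{m}$. Moreover, there is a lattice polynomial $P_{m'}$, independent
of $m$, with the following property. Let $i_{\ell},j_{\ell},k_{\ell}$ be the
elements of $I_{m},J_{m},K_{m}$, and let $\mathcal{E},\mathcal{F},\mathcal{G}$ be
generic flags in $\mathbb{C}^{n}$, $n=r+\omega(m)$. Then
\[
\mathbb{X}=P_{m'}(\mathbb{E}_{i_{x}},\mathbb{F}_{j_{y}},\mathbb{G}_{k_{z}}:1\le x,y,z\le r;\ \alpha'_{x},\beta'_{y},\gamma'_{z}>0)
\]
has dimension $n-p\omega(m')$, and the flags
$\mathcal{E}',\mathcal{F}',\mathcal{G}'$ cut out on $\mathbb{X}$ by
$\mathcal{E},\mathcal{F},\mathcal{G}$, with repetitions removed, satisfy
\[
\mathfrak{S}(\mathcal{E}',I_{\mu})\cap\mathfrak{S}(\mathcal{F}',J_{\mu})\cap\mathfrak{S}(\mathcal{G}',K_{\mu})\subset\mathfrak{S}(\mathcal{E},I_{m})\cap\mathfrak{S}(\mathcal{F},J_{m})\cap\mathfrak{S}(\mathcal{G},K_{m}).
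\]
\end{thm}

\begin{proof}
Corollary \ref{cor:subtract} gives the first assertion, along with
$\Sigma_{m'}(\mu)=0$. Take $P_{m'}$ from Theorem \ref{thm:poly}, so that
$\mathbb{X}=\kappa(V)$ for the system
$V=(\mathbb{C}^{n};\mathbb{E}_{i_{\ell}},\mathbb{F}_{j_{\ell}},\mathbb{G}_{k_{\ell}})$.
We claim that, generically, $\hom(V,R)=\chi(V,R)=p$ and a basis of $\Hom(V,R)$
defines a surjection
\[
f=(f_{1},\dots,f_{p}):V\to R^{p}.
\]
This is a Zariski open condition, because the kernels of (\ref{eq:map}) form a
vector bundle over the open set where that map is onto. One example of the right
type is therefore enough. Take $M\oplus N\oplus R^{p}$, with $M$ generic complete
and $N$ generic of type $\mu$. By the choice of $R$ and Theorem \ref{thm:R}, both
$\hom(\,\cdot\,,R)$ and $\chi(\,\cdot\,,R)$ vanish on $M$ and $N$ and equal 1 on
$R$. The $p$ projections onto $R$ are thus a basis of morphisms, and the claim
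follows.

Consequently $\mathbb{X}=\ker f$ has dimension $n-p\omega'$. Since $f$ maps
$\mathbb{E}_{i_{\ell}}$ into $(R_{\ell}^{1})^{p}$,
\begin{equation}
\dim(\mathbb{X}\cap\mathbb{E}_{i_{\ell}})\ge i_{\ell}-p\sum_{s<\ell}\alpha'_{s}=i'_{\ell},\label{eq:cut}
\end{equation}
where $i'_{\ell}$ is the $\ell$th element of $I_{\mu}$. Hence
$\mathbb{E}'_{i'_{\ell}}\subset\mathbb{E}_{i_{\ell}}$, and therefore
$\mathfrak{S}(\mathcal{E}',I_{\mu})\subset\mathfrak{S}(\mathcal{E},I_{m})$. The
same argument applies to $\mathcal{F}$ and $\mathcal{G}$.
\end{proof}

The space $\mathbb{X}$ is the same as the one in \cite{BLT}. Indeed,
$\theta(\mathbb{X})=0$ by (\ref{eq:kappa}), so Lemma \ref{lem:min} shows that
$\mathbb{X}$ contains every $Y\subset V$ with $\theta(Y)\le0$. By (\ref{eq:chi}),
this applies to any space of dimension $n-p\omega'$ which satisfies (\ref{eq:cut})
and its two analogues, as theirs does. It also applies to every point of $S$. For
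$m=m'$, the theorem says that $P_{m'}$ solves the intersection problem of $m'$
itself.

The construction of $P_{m'}$ is effective. One chooses $R$ with rational
coordinates, writes down $U$, and lists lattice polynomials until one of them
satisfies $P(R)=0$ and $\mathbf{x}\in P(U)$. We make no claim that this search is
faster than the recursion in \cite{BCDLT}. For given flags it is unnecessary,
since $\mathbb{X}$ can be found by solving the linear equations for $\Hom(V,R)$.

We close with the two smallest cases, writing $\mathbb{E},\mathbb{F},\mathbb{G}$
for $\mathbb{E}_{i_{x}},\mathbb{F}_{j_{y}},\mathbb{G}_{k_{z}}$. If $\omega'=1$ and
$\alpha'_{x}=\beta'_{y}=\gamma'_{z}=1$, then $R=\mathbb{C}$. The morphisms are the
functionals vanishing on $\mathbb{E},\mathbb{F},\mathbb{G}$, and we recover the
space $\mathbb{E}+\mathbb{F}+\mathbb{G}$ of \cite{TT}. Next let $\omega'=2$, with
$\alpha'_{0}=\beta'_{0}=\gamma'_{0}=\alpha'_{x}=\beta'_{y}=\gamma'_{z}=1$ and
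$x,y,z\ge1$. Now $R$ is a plane with three distinct lines. In suitable
coordinates, a morphism is a pair of functionals $(f_{1},f_{2})$ such that
$f_{1}=0$ on $\mathbb{E}$, $f_{2}=0$ on $\mathbb{F}$, and $f_{1}=f_{2}$ on
$\mathbb{G}$. The possible $f_{1}$ are exactly the functionals vanishing on
$\mathbb{E}+(\mathbb{F}\cap\mathbb{G})$, and symmetrically for $f_{2}$. By the
modular law,
\begin{align*}
\mathbb{X} & =(\mathbb{E}+(\mathbb{F}\cap\mathbb{G}))\cap(\mathbb{F}+(\mathbb{E}\cap\mathbb{G}))\\
 & =(\mathbb{E}\cap\mathbb{F})+(\mathbb{E}\cap\mathbb{G})+(\mathbb{F}\cap\mathbb{G}),
\end{align*}
which is the first of the new reductions in \cite{BLT}.

\end{document}
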